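# Short Proofs for Spectral Density Estimation of Function-Valued Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartsioukas, Stoev and Hsing showed that the lag-window estimator of the spectral density of a Hilbert-space valued Gaussian process is asymptotically normal. Their proof computes moments of every order. We give a proof that needs only the second moment of the estimator and the diagonalization of a real quadratic form. One estimate, which says that the weights of the estimator barely change under a shift, yields both the limiting covariance and tightness. Fixed and shrinking grids are treated together, and two of the original hypotheses are dropped. We also give short proofs of their error bound under irregular sampling and of their minimax lower bounds. Two boundary cases of the original statements require correction, as we show by counterexamples.

## 1. Introduction

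A classical way to estimate a spectral density is to damp the sample covariances at large lags and take their Fourier transform. For function-valued time series, limit theorems for such estimators and their periodogram counterparts were obtained by Panaretos and Tavakoli (2013), Berkes, Horváth and Rice (2016) and van Delft (2020).

Kartsioukas, Stoev and Hsing (2023), cited below as KSH, treat continuous-parameter processes whose sampling sites may become dense while the sampling region grows. They have three principal results:

- a mean squared error bound for irregular sites (their Theorem 4.3);
- minimax lower bounds on grids (Theorems 6.1 and 6.2);
- a central limit theorem in the space of Hilbert–Schmidt operators (Theorem 7.1).

The central limit theorem has by far the longest proof, and we regard it as the main theorem. This note reproves all three, without using any result of KSH.

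The idea for the central limit theorem is as follows. The covariance operator of the estimator is a double sum over lags, whose coefficients compare the array of weights with its translates. These coefficients are nearly constant, so the double sum factors, up to an error that is small in trace norm. This identifies the limit and gives tightness. Each real coordinate of the estimator is a Gaussian quadratic form with uniformly small eigenvalues, which gives normality.

Our statements depart from those of KSH in two boundary cases. For rough kernels, the bias has an additional term. At the frequency $\pm\pi/\delta_\infty$, the limiting variance depends on how fast a varying mesh approaches its limit $\delta_\infty>0$. The Supplement shows that the original statements can fail in both cases.

Section 2 fixes notation. Section 3 proves the error bound, Section 4 the minimax bounds, and Section 5 the central limit theorem. These three proofs are independent of each other. Section 6 compares them with earlier work.

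## 2. Covariance and spectral density in a Hilbert space

Let $\mathbb H$ be a separable complex Hilbert space, with inner product linear in the first argument. Fix an orthonormal basis $\{e_p\}$. Conjugates $\bar x$ of vectors and transposes $\mathcal B^\top$ of operators are taken in this basis, and $x$ is *real* if $\bar x=x$.

Put $(x\otimes y)z=\langle z,y\rangle x$. The Hilbert–Schmidt operators form a Hilbert space $\mathbb X$ with $\langle\mathcal A,\mathcal B\rangle_{\rm HS}=\operatorname{tr}(\mathcal B^*\mathcal A)$. In particular, $\langle\mathcal A,g\otimes g\rangle_{\rm HS}=\langle\mathcal Ag,g\rangle$. The trace norm $\|\mathcal A\|_{\rm tr}$ dominates $\|\mathcal A\|_{\rm HS}$, $\|\mathcal A\|_{\rm op}$ and $|\operatorname{tr}\mathcal A|$.

Let $\{X(t),\,t\in\mathbb R^d\}$ be a centered, square-integrable process in $\mathbb H$. We assume that its covariance and pseudo-covariance,
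$$
C(h)=\mathbb E[X(t+h)\otimes X(t)],\qquad \check C(h)=\mathbb E[X(t+h)\otimes\overline{X(t)}],
$$
do not depend on $t$. When $\|C\|_{\rm tr}$ is integrable, the spectral density is
$$
f(\theta)=(2\pi)^{-d}\int e^{ih^\top\theta}C(h)\,dh .
$$

The process is *Gaussian* if the real and imaginary parts of its coordinates are jointly Gaussian. For centered, jointly Gaussian complex variables,
$$
\mathbb E[Z_1Z_2Z_3Z_4]-\mathbb E[Z_1Z_2]\,\mathbb E[Z_3Z_4]
=\mathbb E[Z_1Z_3]\,\mathbb E[Z_2Z_4]+\mathbb E[Z_1Z_4]\,\mathbb E[Z_2Z_3]. \tag{2.1}
$$
This follows by multilinearity from the real case (Isserlis, 1918).

We write $a_n\lesssim b_n$ if $a_n\le\text{const}\cdot b_n$ for all large $n$, and we often omit the subscript $n$.

## 3. Rate of convergence for irregularly sampled data

### 3.1. Assumptions and the estimator

In this section $X$ is real. A compact convex region $T_n$ is partitioned into cells $V(t)$, one for each site $t$ of a finite set $\mathbb T_n$. KSH use the convex hull of the sites and the Voronoi cells. Let $\delta_n$ be the largest distance from a site to a point of its cell. With $v(h)=|T_n\cap(T_n-h)|$, the estimator is
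$$
\hat f_n(\theta)=\frac1{(2\pi)^d}\sum_{t,s\in\mathbb T_n}w(t-s)\,X(t)\otimes X(s)\,|V(t)|\,|V(s)|,
\qquad w(h)=\frac{e^{ih^\top\theta}K(h/\Delta_n)}{v(h)},
$$
where $w(h)=0$ if $K(h/\Delta_n)=0$. The following assumptions are those of KSH.

**Assumption C.** The function $\|C\|_{\rm tr}$ is integrable, and for some $\gamma\in(0,1]$,
$$
\int\sup_{|u|\le\delta}\|C(h+u)-C(h)\|_{\rm tr}\,dh=O(\delta^\gamma)\quad\text{as }\delta\to0.
$$

**Assumption S.** We have $\delta_n\to0$ and $|T_n|\to\infty$. The sets $|T_n|^{-1/d}T_n$ converge in the Hausdorff metric to a bounded convex set with nonempty interior.

**Assumption K.** The kernel $K:\mathbb R^d\to[0,1]$ is continuous, $K(0)=1$, and $S_K=\{K>0\}$ is bounded. On some ball $\{|u|<\epsilon\}$, it has a bounded gradient.

**Assumption V.** All $\mathbb E\|X(t)\|^4$ are finite. The cumulant, defined by
$$
\begin{aligned}
&\mathbb E\big\langle X(t)\otimes X(s)-C(t-s),\ X(t')\otimes X(s')-C(t'-s')\big\rangle_{\rm HS}\\
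&\quad=\operatorname{tr}C(t-t')\operatorname{tr}C(s'-s)+\langle C(t-s'),C(t'-s)\rangle_{\rm HS}+\operatorname{cum}(t,s,t',s'),
\end{aligned}\tag{3.1}
$$
is invariant under a common translation of its arguments. For some $\epsilon_0>0$, the function
$$
\kappa(x,y,z)=\sup_{|u_1|,|u_2|,|u_3|<\epsilon_0}|\operatorname{cum}(x+u_1,y+u_2,z+u_3,0)|
$$
satisfies $\sup_z\iint\kappa(x,y,z)\,dx\,dy<\infty$.

### 3.2. Bias and variance

Write $\operatorname{osc}F(h)=\sup_{|u|\le2\delta}\|F(h+u)-F(h)\|$, using the trace norm for operators. Put $K_\Delta=K(\cdot/\Delta)$ and
$$
B_1=\Big\|\int_{\Delta S_K}e^{ih^\top\theta}(1-K_\Delta(h))C(h)\,dh\Big\|_{\rm HS},\qquad
B_2=\Big\|\int_{(\Delta S_K)^c}e^{ih^\top\theta}C(h)\,dh\Big\|_{\rm HS},
$$
$$
B_3=\int\|C(h)\|_{\rm tr}\operatorname{osc}K_\Delta(h)\,dh .
$$

**Theorem 3.1.** *Suppose that Assumptions C, S, K and V hold, $\Delta_n\to\infty$, and $\Delta_n^d/|T_n|\to0$. Then, uniformly for $\theta$ in a bounded set,*
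$$
\|\mathbb E\hat f_n(\theta)-f(\theta)\|_{\rm HS}\lesssim\delta_n^\gamma+B_1+B_2+B_3,\qquad
\mathbb E\|\hat f_n(\theta)-\mathbb E\hat f_n(\theta)\|_{\rm HS}^2\lesssim\frac{\Delta_n^d}{|T_n|}.
$$
*If $K$ is Lipschitz, or merely $\gamma$-Hölder, then $B_3\lesssim\delta_n^\gamma$, and hence*
$$
\big(\mathbb E\|\hat f_n(\theta)-f(\theta)\|_{\rm HS}^2\big)^{1/2}\lesssim\delta_n^\gamma+B_1+B_2+\sqrt{\Delta_n^d/|T_n|}. \tag{3.2}
$$

*Proof.* Let $\tau x$ be the site whose cell contains $x$. Then $|\tau x-x|\le\delta$ and
$$
(2\pi)^d\hat f_n(\theta)=\iint_{T^2}w(\tau x-\tau y)\,X(\tau x)\otimes X(\tau y)\,dx\,dy. \tag{3.3}
$$

*The weights.* Hausdorff convergence of convex sets is uniform convergence of their support functions. So $T$ contains a closed ball of radius $r\gtrsim|T|^{1/d}$. Since translating $T$ does not change $v$, we may take the ball to be centered at $0$.

For $|h|\le r$, convexity gives $(1-|h|/r)T\subset T\cap(T-h)$. Thus $|T|-v(h)\le d|T||h|/r$, and this inequality is trivial for $|h|>r$. Therefore
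$$
|v(h)-v(h')|\le|(T-h)\setminus(T-h')|=|T|-v(h-h')\le d|T|\,|h-h'|/r .
$$
Let $M=\Delta\sup_{u\in S_K}|u|+2\delta$, so that $M=o(r)$. For large $n$ we have $v\ge|T|/2$ on the ball $\{|h|\le M\}$, and $1/v$ has Lipschitz constant at most $4d/(r|T|)$ there. Consequently,
$$
|w|\le2/|T|,\qquad \operatorname{osc}w\lesssim(\delta+\operatorname{osc}K_\Delta)/|T|. \tag{3.4}
$$

*The bias.* Take expectations in (3.3) and replace $\tau x-\tau y$ by $x-y$. By (3.4), the change in trace norm is at most
$$
|T|\int\big(\|w\|_\infty\operatorname{osc}C+\|C\|_{\rm tr}\operatorname{osc}w\big)\lesssim\delta^\gamma+B_3 .
$$
What remains is $\int vwC=\int e^{ih^\top\theta}K_\Delta(h)C(h)\,dh$, which is within $B_1+B_2$ of $(2\pi)^df(\theta)$.

*The variance.* The function $c=\|C\|_{\rm tr}+\operatorname{osc}C$ has integral $O(1)$. At $(t,s,t',s')=(\tau x,\tau y,\tau x',\tau y')$, the modulus of (3.1) is at most
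$$
c(x-x')\,c(y'-y)+c(x-y')\,c(x'-y)+\kappa(x-y',\,y-y',\,x'-y').
$$
The integral of this expression over $(x,y)\in\mathbb R^{2d}$ is $O(1)$, uniformly in $(x',y')$. The pairs $(x',y')\in T^2$ with nonzero weight satisfy $|x'-y'|\le M$, so they have measure $O(|T|\Delta^d)$. By (3.3) and (3.4), the variance is $O(|T|^{-2}\cdot|T|\Delta^d)$. ∎

**Remark 3.1.** Bound (3.2) is Theorem 4.3 of KSH. It is stated there under Assumption K alone, but the proof uses a global Lipschitz bound on $K$. Example S.1 shows that (3.2) can fail under Assumption K alone. That assumption does give
$$
B_3\lesssim\delta+\int_{|h|>\epsilon\Delta/2}\|C(h)\|_{\rm tr}\,dh .
$$

## 4. Minimax rates

Let $X$ be Gaussian and observed on $\delta_n\{1,\dots,n\}^d$, and put $N=(n\delta_n)^d$. We treat two cases together.

- In the *discrete case*, $X$ is indexed by $\mathbb Z^d$, $\delta_n=1$, and $\mu$ is counting measure.
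- In the *continuous case*, $X$ is indexed by $\mathbb R^d$, $\delta_n\le1$, $N\to\infty$, and $\mu$ is Lebesgue measure.

Let $\mathcal P(\beta,L)$ be the class of spectral densities $f(\theta)=(2\pi)^{-d}\int e^{ix^\top\theta}C(x)\,\mu(dx)$ such that
$$
\int(1+|x|^\beta)\|C(x)\|_{\rm tr}\,\mu(dx)\le L. \tag{4.1}
$$

**Theorem 4.1.** *In both cases, for all $\beta,L>0$ and every frequency $\theta_0$,*
$$
\liminf_{n\to\infty}\ \inf_{f_n}\ \sup_{f\in\mathcal P(\beta,L)}\mathbb P\Big(\|f_n(\theta_0)-f(\theta_0)\|_{\rm HS}\ge N^{-\beta/(2\beta+d)}\Big)>0,
$$
*where the infimum is over all estimators.*

*Proof.* We construct two real scalar processes, and embed them in $\mathbb H$ by multiplying by $e_1$. For $R$ a positive integer multiple of $\delta$, let
$$
\Lambda_R(x)=R^{-d}\prod_{j=1}^d(1-|x_j|/R)_+ .
$$
This function is positive definite, being a multiple of the autocorrelation of the indicator of a cube. It vanishes for $|x|>\sqrt d\,R$, and $\int\Lambda_R\,d\mu=\delta^d\sum_{k\in\mathbb Z^d}\Lambda_R(k\delta)=1$.

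With $a=L/(2+2d^{\beta/2})$ and $R\ge1$, define the covariances
$$
C_0=a\Lambda_\delta,\qquad C_1=C_0+G,\qquad G(x)=aR^{-\beta}\cos(x^\top\theta_0)\Lambda_R(x).
$$
Each of $C_0$ and $G$ contributes at most $L/2$ to (4.1). So the spectral densities $f^{(0)},f^{(1)}$ of $C_0,C_1$ lie in $\mathcal P(\beta,L)$. Since $\Lambda_R$ has a nonnegative Fourier transform,
$$
f^{(1)}(\theta_0)-f^{(0)}(\theta_0)=\frac{aR^{-\beta}}{(2\pi)^d}\int\frac{1+\cos(2x^\top\theta_0)}2\,\Lambda_R(x)\,\mu(dx)\ge\frac{aR^{-\beta}}{2(2\pi)^d}.
$$
Take $R\sim c_0N^{1/(2\beta+d)}$, with $c_0>0$ so small that this gap eventually exceeds $2N^{-\beta/(2\beta+d)}$.

The two laws $P_0,P_1$ of the data have covariance matrices $\sigma^2I$ and $\sigma^2(I+H)$, where $\sigma^2=a\delta^{-d}$ and $H_{st}=G(s-t)/\sigma^2$. The eigenvalues $\lambda_j$ of $H$ are nonnegative. Its entries have modulus at most $\delta^dR^{-\beta-d}$, and its absolute row sums are at most $R^{-\beta}$. Hence
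$$
\mathrm{KL}(P_1,P_0)=\tfrac12\sum_j\big(\lambda_j-\log(1+\lambda_j)\big)\le\tfrac14\sum_{s,t}H_{st}^2\le\tfrac14NR^{-2\beta-d}=O(1).
$$

The Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6) gives $P_0(E)+P_1(E^c)\ge\frac12e^{-\mathrm{KL}(P_1,P_0)}$ for every event $E$. Let $E$ be the event that $f_n(\theta_0)$ is at distance at least $N^{-\beta/(2\beta+d)}$ from $f^{(0)}(\theta_0)$. On $E^c$, it is at least that far from $f^{(1)}(\theta_0)$. The result follows. ∎

**Remark 4.1.** For the matching upper bounds, take $T_n=[0,n\delta]^d$ with cubic cells, $\Delta=N^{1/(2\beta+d)}$, and a kernel satisfying Assumption K and $|1-K(u)|\le\text{const}\cdot|u|^\beta$.

In the discrete case, $v(k)$ is exactly the number of pairs at lag $k$. Thus $\mathbb E\hat f_n(\theta)=(2\pi)^{-d}\sum_k e^{ik^\top\theta}K(k/\Delta)C(k)$, and the bias is $O(L\Delta^{-\beta})$. Gaussian cumulants vanish, so the variance argument of Theorem 3.1, with sums for integrals and $c=\|C\|_{\rm tr}$, gives $O(L^2\Delta^d/N)$. The rate $N^{-\beta/(2\beta+d)}$ is therefore attained uniformly over the class.

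In the continuous case with $\delta\to0$, Theorem 3.1 and Remark 3.1 give the rate $\delta^\gamma+N^{-\beta/(2\beta+d)}$ for each member of the class that satisfies Assumption C.

## 5. Asymptotic distribution

### 5.1. The central limit theorem

Now let $d=1$, and let $X$ be Gaussian and possibly complex. The estimator and its normalized fluctuation are
$$
\hat f_n(\theta)=\frac{\delta_n}{2\pi n}\sum_{s,t=1}^ne^{i(s-t)\delta_n\theta}K\Big(\frac{(s-t)\delta_n}{\Delta_n}\Big)X(s\delta_n)\otimes X(t\delta_n),
$$
$$
\mathcal T_n=\sqrt{n\delta_n/\Delta_n}\,\big(\hat f_n(\theta)-\mathbb E\hat f_n(\theta)\big).
$$
For $\delta>0$, the folded spectral and pseudo-spectral densities are
$$
f(\theta;\delta)=\frac\delta{2\pi}\sum_{j\in\mathbb Z}e^{ij\delta\theta}C(j\delta),\qquad
\check f(\theta;\delta)=\frac\delta{2\pi}\sum_{j\in\mathbb Z}e^{-ij\delta\theta}\check C(j\delta).
$$
For $\delta=0$, they are defined by the corresponding integrals.

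**Assumption CLT.** We have $\delta_n\to\delta_\infty\in[0,\infty)$ and $n\delta_n/\Delta_n\to\infty$. There are $L_n$ with $L_n\delta_n\to\infty$ and $L_n/\Delta_n\to0$ such that, for both $F=C$ and $F=\check C$,
$$
\sup_n\ \delta_n\sum_j\|F(j\delta_n)\|_{\rm tr}<\infty,\qquad \delta_n\sum_{|j|>L_n}\|F(j\delta_n)\|_{\rm tr}\to0 .
$$
Also, $f(\theta;\delta_n)\to f(\theta;\delta_\infty)$ and $\check f(\theta;\delta_n)\to\check f(\theta;\delta_\infty)$ in trace norm.

These are conditions (a)–(d) of the assumption of the same name in KSH. Their coordinatewise conditions (e) and (f) are not needed.

**Assumption K′.** The kernel $K$ is nonnegative, even, compactly supported and of bounded variation.

The weight of the pseudo-spectral density in the limit is determined by
$$
\eta_n=\frac{\Delta_n}{\delta_n}\operatorname{dist}(2\theta\delta_n,\,2\pi\mathbb Z),\qquad
q(\eta)=\int K^2(u)\cos(\eta u)\,du,\qquad q(\infty)=0 .
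$$
Assumption CLT forces $\Delta_n\to\infty$, and there are three cases.

1. If $\theta=0$, then $\eta_n=0$.
2. If $0<|\theta|<\pi/\delta_\infty$, then $\eta_n\to\infty$. When $\delta_\infty=0$, this covers every $\theta\ne0$.
3. If $\delta_\infty>0$ and $|\theta|=\pi/\delta_\infty$, then $\eta_n$ has the exact order of $\Delta_n|\delta_n-\delta_\infty|$. In particular, $\eta_n=0$ on a fixed grid.

**Theorem 5.1.** *Suppose that Assumptions CLT and K′ hold and $\eta_n\to\eta\in[0,\infty]$. Then $\mathcal T_n$ converges in distribution in $\mathbb X$ to a centered, self-adjoint Gaussian element $\mathcal T$. For finitely many $g_\ell\in\mathbb H$ and $a_\ell\in\mathbb R$,*
$$
\operatorname{Var}\sum_\ell a_\ell\langle\mathcal Tg_\ell,g_\ell\rangle
=\sum_{k,\ell}a_ka_\ell\Big[\|K\|_2^2\,\big|\langle f(\theta;\delta_\infty)g_\ell,g_k\rangle\big|^2+q(\eta)\,\big|\langle\check f(\theta;\delta_\infty)\overline{g_\ell},g_k\rangle\big|^2\Big]. \tag{5.1}
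$$

**Remark 5.1.** Since $q(0)=\|K\|_2^2$ and $q(\infty)=0$, this is the conclusion of Theorem 7.1 of KSH in cases 1 and 2, and in case 3 whenever $\Delta_n(\delta_n-\delta_\infty)\to0$.

KSH assert the coefficient $\|K\|_2^2$ throughout case 3. If $\check f(\theta;\delta_\infty)=0$ or $\|K\|_2=0$, their assertion follows by applying Theorem 5.1 along subsequences. Otherwise $q(\eta)<\|K\|_2^2$ for all $\eta>0$, and the same argument shows that their assertion fails unless $\eta_n\to0$ (see Example S.2). Thus Theorem 5.1 yields the original statement in every case in which it is true.

### 5.2. The weights

Put $m=\Delta_n/\delta_n$ and $\omega=\theta\delta_n$. Then $m\to\infty$, $m/n\to0$ and $L_n/m\to0$. Define an array on $\mathbb Z^2$ by
$$
b(s,t)=(nm)^{-1/2}K\big((s-t)/m\big)\,\mathbf 1\{1\le s,t\le n\}.
$$
With $Y_t=\sqrt{\delta_n/2\pi}\,X(t\delta_n)$, we have
$$
\mathcal T_n=\sum_{s,t}e^{i(s-t)\omega}\,b(s,t)\,\big(Y_s\otimes Y_t-\mathbb E[Y_s\otimes Y_t]\big). \tag{5.2}
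$$
This operator is self-adjoint because $K$ is even. Its covariance will involve the coefficients
$$
\rho_\alpha(j,k)=\sum_{s,t}e^{i(s-t)\alpha}\,b(s,t)\,b(s-j,t-k).
$$

**Lemma 5.2.** *Uniformly in $j$, $k$ and $\alpha$,*
$$
|\rho_\alpha(j,k)-\rho_\alpha(0,0)|\lesssim\min\{1,\ (|j|+|k|)/m\}. \tag{5.3}
$$
*Moreover, $\rho_0(0,0)\to\|K\|_2^2$ and $\rho_{2\omega}(0,0)\to q(\eta)$.*

*Proof.* The array $b$ has $O(nm)$ nonzero entries and $\|b\|_\infty\lesssim(nm)^{-1/2}$, so $\|b\|_1\lesssim(nm)^{1/2}$. At most $n$ rows and $n$ columns are nonzero. Each has total variation $O((nm)^{-1/2})$, which accounts for the variation of $K$ and two jumps at the ends of the sample. A unit shift in either index therefore changes $b$ by $O((n/m)^{1/2})$ in $\ell^1$. The left side of (5.3) is at most $\|b\|_\infty\|b-b(\cdot-j,\cdot-k)\|_1$, so (5.3) follows.

Next,
$$
\rho_{2\omega}(0,0)=\frac1m\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)K^2\Big(\frac lm\Big)\cos\Big(\frac{\eta_nl}m\Big),
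$$
and only indices $|l|=O(m)=o(n)$ contribute. For finite $\eta$, this Riemann sum tends to $q(\eta)$. In the same way, $\rho_0(0,0)\to q(0)$.

For $\eta=\infty$, note that shifting the index $s$ gives $\rho_\alpha(1,0)=e^{i\alpha}\rho_\alpha(-1,0)$. By (5.3), $|1-e^{i\alpha}|\,|\rho_\alpha(0,0)|\lesssim1/m$. Hence $|\rho_{2\omega}(0,0)|\lesssim1/\eta_n\to0$. ∎

### 5.3. Proof of Theorem 5.1

*Step 1: the covariance operators converge in trace norm.* For trace-class operators $P,Q$ on $\mathbb H$, define operators on $\mathbb X$ by
$$
\Phi(P,Q)\mathcal B=P\mathcal BQ^*,\qquad \Psi(P,Q)\mathcal B=(Q^*\mathcal BP)^\top .
$$
Both are linear in $P$ and conjugate-linear in $Q$. If $P$ and $Q$ have rank one, both have rank one and norm $\|P\|_{\rm tr}\|Q\|_{\rm tr}$. The singular value decomposition then gives, in general,
$$
\|\Phi(P,Q)\|_{\rm tr},\ \|\Psi(P,Q)\|_{\rm tr}\le\|P\|_{\rm tr}\|Q\|_{\rm tr}. \tag{5.4}
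$$
From the definitions,
$$
\begin{aligned}
\langle\Phi(P,Q)(g\otimes g),h\otimes h\rangle_{\rm HS}&=\langle Pg,h\rangle\,\overline{\langle Qg,h\rangle},\\
\langle\Psi(P,Q)(g\otimes g),h\otimes h\rangle_{\rm HS}&=\langle P\bar h,g\rangle\,\overline{\langle Q\bar h,g\rangle}.
\end{aligned}\tag{5.5}
$$

Let $\Gamma_n\mathcal B=\mathbb E[\langle\mathcal B,\mathcal T_n\rangle_{\rm HS}\mathcal T_n]$ be the covariance operator of $\mathcal T_n$. Let
$$
D_j=\frac{\delta_n}{2\pi}e^{ij\omega}C(j\delta_n),\qquad \check D_j=\frac{\delta_n}{2\pi}e^{-ij\omega}\check C(j\delta_n)
$$
be the terms of the series $F_n:=f(\theta;\delta_n)$ and $\check F_n:=\check f(\theta;\delta_n)$. We claim that
$$
\Gamma_n=\sum_{j,k}\big[\rho_0(j,k)\,\Phi(D_j,D_k)+\rho_{2\omega}(j,k)\,\Psi(\check D_j,\check D_k)\big]. \tag{5.6}
$$

The operators $g\otimes g$ span a dense subspace of $\mathbb X$, so it suffices to test (5.6) as in (5.5). Put $U_t=\langle Y_t,h\rangle$ and $V_t=\langle Y_t,g\rangle$. By (5.2) and (2.1), $\langle\Gamma_n(g\otimes g),h\otimes h\rangle_{\rm HS}$ equals
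$$
\sum_{s,t,s',t'}e^{i(s-t-s'+t')\omega}\,b(s,t)\,b(s',t')\Big(\mathbb E[U_s\overline{V_{s'}}]\ \overline{\mathbb E[U_t\overline{V_{t'}}]}+\mathbb E[U_sV_{t'}]\ \overline{\mathbb E[U_tV_{s'}]}\Big).
$$
Here
$$
\mathbb E[U_s\overline{V_{s-j}}]=e^{-ij\omega}\langle D_jg,h\rangle,\qquad
\mathbb E[U_sV_{s+j}]=e^{ij\omega}\langle\check D_j\bar h,g\rangle .
$$
In the first product, substitute $(s',t')=(s-j,t-k)$. The phases cancel, and summing over $s,t$ gives $\rho_0(j,k)$. In the second, substitute $(s,t)=(t'-j,s'-k)$. The phases combine to $e^{2i(t'-s')\omega}$, and since $b$ is symmetric, summing over $s',t'$ gives $\rho_{2\omega}(j,k)$. This proves (5.6).

Now replace each $\rho_\alpha(j,k)$ in (5.6) by $\rho_\alpha(0,0)$. Put $d_j=\|D_j\|_{\rm tr}+\|\check D_j\|_{\rm tr}$. By (5.3), (5.4) and Assumption CLT, the change in trace norm is at most a constant times
$$
\sum_{j,k}\min\Big\{1,\frac{|j|+|k|}m\Big\}\,d_jd_k\ \lesssim\ \frac{L_n}m+\sum_{|j|>L_n}d_j\ \longrightarrow\ 0 .
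$$
After the replacement, the sum factors as $\rho_0(0,0)\Phi(F_n,F_n)+\rho_{2\omega}(0,0)\Psi(\check F_n,\check F_n)$. Write $F=f(\theta;\delta_\infty)$ and $\check F=\check f(\theta;\delta_\infty)$. Lemma 5.2 and (5.4) give
$$
\|\Gamma_n-\Gamma\|_{\rm tr}\to0,\qquad \Gamma:=\|K\|_2^2\,\Phi(F,F)+q(\eta)\,\Psi(\check F,\check F). \tag{5.7}
$$

*Step 2: real coordinates are asymptotically normal.* Let $\mathcal B=\sum_\ell a_\ell\,g_\ell\otimes g_\ell$ be any self-adjoint operator of finite rank, with $a_\ell$ real. The jointly Gaussian vectors $(\langle Y_t,g_\ell\rangle)_{t=1}^n$ can be represented as $M_\ell\xi$, with complex matrices $M_\ell$ and one real standard normal vector $\xi$. By (5.2),
$$
\langle\mathcal T_n,\mathcal B\rangle_{\rm HS}\overset d=p(\xi)-\mathbb Ep(\xi),\qquad
p(x)=\sum_\ell a_\ell\,(M_\ell x)^*A\,(M_\ell x),
$$
where $A$ is the Hermitian matrix with entries $A_{ts}=e^{i(s-t)\omega}b(s,t)$.

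The norm of a Hermitian matrix is at most its largest absolute row sum. Applied to $A$ and to the covariance matrix $M_\ell M_\ell^*$, this gives
$$
\|A\|_{\rm op}\lesssim\sqrt{m/n},\qquad \|M_\ell\|_{\rm op}^2\le\|g_\ell\|^2\sum_jd_j\lesssim1 .
$$
Thus $p$ is a real quadratic form whose eigenvalues satisfy $\max_j|\lambda_j|\lesssim\sqrt{m/n}\to0$.

After an orthogonal change of variables, $p(\xi)-\mathbb Ep(\xi)=\sum_j\lambda_j(\zeta_j^2-1)$ with independent standard normal $\zeta_j$. Its variance $2\sum_j\lambda_j^2$ tends to $\sigma^2:=\langle\Gamma\mathcal B,\mathcal B\rangle_{\rm HS}$ by (5.7). Its characteristic function at a fixed $u$ has logarithm
$$
\sum_j\Big(-iu\lambda_j-\tfrac12\log(1-2iu\lambda_j)\Big)
=-u^2\sum_j\lambda_j^2+O\Big(\max_j|\lambda_j|\sum_j\lambda_j^2\Big)\longrightarrow-\frac{u^2\sigma^2}2 .
$$
Hence $\langle\mathcal T_n,\mathcal B\rangle_{\rm HS}$ converges in distribution to $N(0,\sigma^2)$, where $\sigma=0$ is allowed.

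*Step 3: convergence in $\mathbb X$.* Choose an orthonormal basis $\{\mathcal B_j\}$ of $\mathbb X$ consisting of self-adjoint operators of finite rank. The matrix $(\langle\Gamma\mathcal B_j,\mathcal B_k\rangle_{\rm HS})$ is a limit of real covariance matrices and has finite trace. Let $(Z_j)$ be a centered real Gaussian sequence with this covariance. Then $\mathcal T=\sum_jZ_j\mathcal B_j$ is a self-adjoint Gaussian element of $\mathbb X$ with covariance operator $\Gamma$, and (5.5) gives (5.1).

By Step 2 and the Cramér–Wold device, the first $r$ coordinates of $\mathcal T_n$ converge in distribution to those of $\mathcal T$. By (5.7), the remaining coordinates satisfy
$$
\mathbb E\sum_{j>r}\langle\mathcal T_n,\mathcal B_j\rangle_{\rm HS}^2\ \longrightarrow\ \varepsilon_r:=\sum_{j>r}\langle\Gamma\mathcal B_j,\mathcal B_j\rangle_{\rm HS}=\mathbb E\sum_{j>r}Z_j^2 .
$$
For every bounded $1$-Lipschitz function $\varphi$ on $\mathbb X$, it follows that
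$$
\limsup_n|\mathbb E\varphi(\mathcal T_n)-\mathbb E\varphi(\mathcal T)|\le2\sqrt{\varepsilon_r}.
$$
Letting $r\to\infty$ completes the proof. ∎

## 6. Related work and discussion

### 6.1. Comparison with the original proofs

KSH prove the central limit theorem by the method of moments. They derive an Isserlis-type formula for centered products by induction, decompose pairings into irreducible parts, estimate and count these parts, and check tightness by a separate calculation. The details are given for $\delta_n\equiv1$ and use a bounded derivative of $K$. Moments beyond the second are worked out for scalar processes.

Here two row-sum bounds replace the combinatorics. The single estimate (5.3) controls the edge effects, the oscillating pseudo-covariance term and tightness, for all the grids and kernels in the statement.

In Section 3, the comparison with an integral, the map $\tau$ and the decomposition (3.1) come from KSH. A dilation replaces their use of Steiner's formula and intrinsic volumes. The Lipschitz continuity of the covariogram $v$ is itself well known (see Galerne, 2011). Integrating first over $(x,y)$ replaces their three separate variance lemmas.

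Section 4 uses Le Cam's two-point method, as KSH do following Samarov (1977). Choosing triangular covariances, in place of smooth spectral bumps, makes membership in the class immediate and makes the data independent under $P_0$. No Fourier decay estimates, folded densities or Toeplitz inversion bounds are then needed.

### 6.2. Other limit theorems for quadratic forms

Panaretos and Tavakoli (2013) use cumulants of all orders. Van Delft (2020) uses $m$-dependent and martingale approximations, in the spirit of Liu and Wu (2010). These results allow non-Gaussian data, but they concern a fixed grid and impose different dependence conditions. Van Delft's paper also contains Kronecker products like $\Phi$ and $\Psi$, and a hypothesis on successive differences of the weights that is akin to (5.3).

The eigenvalue argument of Step 2 is classical. See Grenander and Szegő (1958) and, for linear processes, Bhansali, Giraitis and Kokoszka (2007). Düker and Zoubouloglou (2025) use Stein–Malliavin methods to show that trace-norm convergence of covariances, together with fourth-moment conditions, gives Gaussian limits in a Hilbert-space valued Wiener chaos. Steps 2 and 3 are an elementary substitute for that principle in the second chaos. Ben Hariz, Bui and Esstafa (2026) apply the fourth moment method to scalar integrated periodograms.

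No novelty is claimed for these general tools. The contribution of Section 5 is the direct route to (5.7) through (5.3) and (5.6), after which the classical arguments suffice.

## Supplement: two examples

These examples justify the two corrections. They are not used in the proofs above.

**Example S.1 (a rough kernel).** We show that (3.2) can fail under Assumption K alone. Take $d=1$ and $\theta=0$.

The function $W(u)=\sum_{j\ge1}2^{-j}\cos(2\pi5^ju)$ is continuous, even, and odd about $3/4$. Choose a smooth even function $\psi\ne0$ with $|\psi|\le1/4$, supported in $\{0.7\le|u|\le0.8\}$, whose restriction to $[0.7,0.8]$ is odd about $3/4$. Let $K_0$ be even and Lipschitz with values in $[0,1]$, positive exactly on $(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, and equal to $\frac12$ on the support of $\psi$. Then $K=K_0+\psi W$ satisfies Assumption K, and $\int\psi=\int\psi K=0$.

Let
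$$
C(h)=(1-|h|)_+^2+\sum_{k\ge1}\epsilon_k\,\psi(h/2^k).
$$
The first term has Fourier transform $4(\lambda-\sin\lambda)/\lambda^3$, which is at least a positive multiple of $(1+\lambda^2)^{-1}$. So if $\epsilon_k>0$ decreases fast enough, $C$ is the covariance of a real Gaussian process satisfying Assumptions V and C with $\gamma=1$. For $\Delta=2^k$, the two vanishing integrals give $B_1=B_2=0$.

Fix $k$, and take $n$ equally spaced sites with mesh $\delta=2^k5^{-p}$. As $n\to\infty$, $2\pi\mathbb E\hat f_n(0)$ tends to the Riemann sum of $CK_\Delta$ with mesh $\delta$, while $2\pi f(0)=\int CK_\Delta$. The integrand is a compactly supported Lipschitz function plus $\epsilon_k(\psi^2W)(h/\Delta)$. Its Riemann-sum error has three parts as $p\to\infty$:

- The Lipschitz function contributes $O(5^{-p})$.
- The terms $j<p$ of $W$ contribute $O(5^{-p})$, by Poisson summation and the smoothness of $\psi^2$.
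- The terms $j\ge p$ are constant on the grid, and contribute $\epsilon_k\Delta\,2^{1-p}\big(\int\psi^2+o(1)\big)$.

The limiting bias therefore has exact order $2^{-p}$, which is much larger than $\delta$. Choose $p_k$, and then $n_k$, sufficiently large, and use the parameters $(k,p_k)$ for $n_k\le n<n_{k+1}$. Then Assumption S and the bandwidth conditions hold, but the bias divided by $\delta_n+\sqrt{\Delta_n/|T_n|}$ tends to infinity.

**Example S.2 (a slowly converging mesh).** Let $X$ be the real Gaussian process with $C(h)=\check C(h)=e^{-|h|}$, and let $K(u)=(1-|u|)_+$. For $n\ge2$, take
$$
\theta=\pi,\qquad \delta_n=1-n^{-1/4},\qquad \Delta_n=n^{1/2},\qquad L_n=n^{1/4}.
$$
All hypotheses of Theorem 7.1 of KSH hold, and $f(\pi;1)=\check f(\pi;1)=\tanh(1/2)/(2\pi)>0$. Since $\eta_n\sim2\pi n^{1/4}\to\infty$, Theorem 5.1 gives the limiting variance $\|K\|_2^2f(\pi;1)^2$. The formula in KSH gives twice this value.
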